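\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\k{\Bbbk}
\def\sS{\mathcal S}
\def\sK{\mathcal K}
\def\sP{\mathcal P}
\def\sX{\mathcal X}
\def\sY{\mathcal Y}
\def\sF{\mathcal F}
\def\bB{\mathbf B}
\def\bC{\mathbf C}
\def\zs{\mathcal Z_{\mathcal S}}
\def\zk{\mathcal Z_{\mathcal K}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
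\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Quotients of moment-angle complexes]{Quotients of moment-angle
complexes\\ by arbitrary closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology of $\zs/H$, where $\sS$ is a simplicial poset
on $m$ vertices and $H\subset T^m$ is any closed subgroup, of
codimension~$n$. We describe the integral cohomology ring and decide
when the $\Tor$ formula, known for free actions, survives. For a
principal ideal domain $\k$, the formula gives the cohomology modules of
all such quotients if and only if every prime $p\le n/2$ is invertible
in~$\k$. It gives the ring structure once the primes $p\le n/2+1$ are
invertible. Finally, for every prime $p$ we construct a projective toric
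orbifold whose orbit spectral sequence modulo $p$ does not degenerate at
the second page. This disproves a conjecture of Franz.
\end{abstract}

\maketitle

\section{Introduction}
The moment-angle complex $\zs$ of a simplicial poset $\sS$ on $m$
vertices is a $T^m$-space whose topology reflects the homological
algebra of the face ring~$\Z[\sS]$. L\"u and
Panov~\cite[Th.~3.5]{lu-pa} proved that there is a ring isomorphism
\[
  H^*(\zs;\Z)\cong\Tor_{\Z[v_1,\ldots,v_m]}(\Z[\sS],\Z),
\]
extending the result for simplicial complexes (see~\cite{bu-pa}).
Quasitoric manifolds and complete simplicial toric varieties are
quotients $\zs/H$ by closed subgroups $H\subset T^m$, so one would like
to have such a formula for every~$H$.

Free actions are well understood. Franz~\cite{fr06,fr21} showed that the
$\Tor$ formula then holds additively, that it holds multiplicatively if
$2$ is invertible, and that in general the product has to be twisted.
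His results cover simplicial posets, and also finite isotropy groups
whose orders are invertible. Limonchenko and Solomadin~\cite{li-so}
treated a class of non-free actions satisfying a compatibility condition
on the isotropy groups. Without conditions on the action, the answer is
known rationally, by the work of Totaro~\cite{tota} on toric varieties
and of Solomadin and Touz\'e~\cite{solo,so-to} on diagrams of tori. For
a toric variety the additive formula says that the \emph{orbit spectral
sequence} degenerates at the second page, with no extension problems.
Franz conjectured that this happens for all toric varieties and all
coefficients; see~\cite[\S5]{b-f-m-h} and~\cite[\S4]{solo}.

Here we put no restriction on~$H$. We define a $\Tor$-algebra
$\Tor(\sS,H;\k)$ which is the usual one for free actions
(Definition~\ref{deftor}), and ask whether
\begin{equation}\label{formula}
  H^*(\zs/H;\k)\cong\Tor(\sS,H;\k).
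\end{equation}
Let $n=m-\dim H$. We first describe the left hand side as a ring, over
any $\k$, by polynomial cochains (Theorem~\ref{model}). We deduce
that~\eqref{formula} holds for modules if all primes $p\le n/2$ are
invertible in~$\k$, and for rings if all primes $p\le n/2+1$ are
(Theorem~\ref{positive}).

Our main result is that the bound $n/2$ is exact. For every prime $p$
and every $n\ge2p$ there is a moment-angle manifold and a subtorus of
codimension $n$ for which~\eqref{formula} fails over $\F_p$ and
over~$\Z$ (Theorem~\ref{negative} and Corollary~\ref{iff}). A $p$-adic
approximation turns these examples into projective toric orbifolds. Thus
Franz's conjecture is false at every prime (Theorem~\ref{toric}).

Several ideas come from elsewhere. The use of power maps goes back
to~\cite{tota}. Polynomial cochains are classical, and were applied to
diagrams of tori by Gorinov and Zakharov~\cite{go-za};
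Theorem~\ref{model} combines them with the homotopy colimit
decomposition of~\cite{w-z-z,li-so}. It is also known that the cochains
of a torus do not split naturally in \emph{all} homomorphisms of
lattices; see Langer--L\"uck~\cite{la-lu} and Petrov~\cite{petr}, and
compare~\cite{so-to}. However, a quotient $\zs/H$ involves only
inclusions between direct summands of one lattice of rank~$n$. The new
point is that these inclusions detect the obstruction as soon as
$n\ge2p$ (Proposition~\ref{obstr}). This rests on a relative version,
over $\Z_{(p)}$, of the acyclicity theorems of Lusztig~\cite{lusz} and
Dupont~\cite{dupo} for Tits buildings.

Two questions are left open. We do not decide whether the ring
isomorphism needs $\lfloor n/2\rfloor+1$ to be inverted when this number
is an odd prime. Nor do we find the least dimension of a toric variety
violating the conjecture at~$p$; we show only that it is at least~$2p$.

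Throughout, $\k$ is a commutative ring with unit and $\Lambda^q$ is the
$q$th exterior power. The topology of a poset is that of its order
complex. The face poset of a simplicial complex includes $\varnothing$
when it is regarded as a simplicial poset.

\section{Quotients and their $\Tor$-algebras}
We use the notation of~\cite{lu-pa}. Thus $V(\sigma)\subset[m]$ is the
vertex set of $\sigma\in\sS$, the coordinate subtorus on $V(\sigma)$ is
$T^\sigma$, and $\zs$ is the colimit of the blocks
\[
  B_\sigma=\{z\in(D^2)^m\colon |z_i|=1\text{ for }i\notin V(\sigma)\}.
\]
Let $M\subset\Z^m$ be the character lattice of the $n$-torus $L=T^m/H$.
The torus $T^m/(HT^\sigma)$ has character lattice
\[
  M_\sigma=\{\mu\in M\colon\mu_i=0\text{ for }i\in V(\sigma)\},
\]
which is a direct summand of~$M$. We denote by $\sP$ the poset of all
direct summands of $M$, ordered by inclusion.

\begin{construction}[labelled posets]
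Let $D$ be a contravariant diagram of bounded below cochain complexes on
a poset~$P$. Its derived limit is the total complex $C^*(P;D)$ of
\[
  \prod_{\sigma_0<\cdots<\sigma_a}D(\sigma_0),\qquad a\ge0.
\]
We write $H^*(P;D)$ for its cohomology. If $D$ is a diagram of
differential graded rings, then $C^*(P;D)$ is such a ring under the
Alexander--Whitney product.

A \emph{labelling} of $P$ is an order-reversing map $P\to\sP$,
$\sigma\mapsto M_\sigma$. Then any complex $D$ of covariant functors on
$\sP$ gives a diagram $\sigma\mapsto D(M_\sigma)$. Put
$P_A=\{\sigma\colon M_\sigma\subset A\}$ for $A\in\sP$. The chain
complexes $C_*(P_A)$ form a complex of sums of representable functors
of~$A$, and $C^*(P;D)=\Hom(C_*(P_\bullet),D)$. Hence
\begin{equation}\label{test}
  H^j(P;D)=\Hom\bigl(C_*(P_\bullet),D[j]\bigr)
\end{equation}
in the derived category of functors on~$\sP$. In particular, a
label-preserving map $P\to P'$ induces isomorphisms on all these groups
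if every $P_A\to P'_A$ is a homotopy equivalence.
\end{construction}

\begin{definition}\label{deftor}
The \emph{$\Tor$-algebra} of the pair $(\sS,H)$ is
\[
  \Tor(\sS,H;\k)=
  H^*\bigl(\sS;\,\Lambda(M)\otimes\Sym(M/M_\sigma)\otimes\k\bigr).
\]
Here exterior generators have degree $1$, polynomial generators have
degree~$2$, and the Koszul differential is given by $M\to M/M_\sigma$.
\end{definition}

In other words, we take $\Tor$ over $H^*(BL)=\Sym(M)$ of the derived
limit of the polynomial rings $\Sym(M/M_\sigma)$.

\begin{lemma}\label{torlem}
There is a ring isomorphism
\[
  \Tor(\sS,H;\k)\cong\bigoplus_{a,q}H^a(\sS;\Lambda^q\otimes\k),
\]
where the summand $(a,q)$ has degree $a+q$. If $H$ acts freely, this
ring is $\Tor_{H^*(BL;\k)}(\k[\sS],\k)$.
\end{lemma}
\begin{proof}
The inclusion $\Lambda(M_\sigma)\to\Lambda(M)\otimes\Sym(M/M_\sigma)$ is
a natural multiplicative quasi-isomorphism of complexes of free modules.
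This gives the first claim.

If $H$ acts freely, then
$\Sym(M/M_\sigma)=\Z[v_i\colon i\in V(\sigma)]$. The monomials split
this diagram into diagrams equal to $\Z$ on a set
$\{\sigma\colon\sigma\ge\tau\}$ and to zero elsewhere. These sets are
contractible, so the higher limits vanish. The limit is $\Z[\sS]$
by~\cite[Lemma~2.5]{lu-pa}.
\end{proof}

\begin{example}
Higher limits cannot be omitted in general. Let $\sS$ consist of two
edges with common endpoints, and let $H$ be the diagonal circle. Then
$\zs=S^4$ and $\zs/H=S^3$. The limit of the rings $\Sym(M/M_\sigma)$ is
$\Sym(M)=\Z[t]$, which contributes only the unit. The class of
degree~$3$ comes from $\lim^1=t\,\Z[t]$.
\end{example}

Let $P$ be finite, and let $D$ be a diagram of complexes over $\F_p$
with finite-dimensional cohomology. We define the \emph{defect}
\[
  \df(P;D)=\sum_q\dim H^*(P;H^qD)-\dim H^*(P;D).
\]
It is nonnegative and additive in direct sums. It vanishes exactly when
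the spectral sequence $E_2^{a,q}=H^a(P;H^qD)\Rightarrow H^{a+q}(P;D)$
degenerates at~$E_2$.

\section{Cohomology of quotients}
\begin{construction}[polynomial cochains]
For a lattice $A$, let $\bC(A;\k)$ be the normalised cochain algebra of
the group $A^*=\Hom(A,\Z)$. It is covariant in $A$, and its cohomology
is $\Lambda(A)\otimes\k$.

Let $\bB_d(A)\subset\bC(A;\Z)$ consist of the cochains
$(A^*)^r\to\Z$ which are polynomials of degree at most~$d$. This is a
subcomplex of finite rank, with a basis of products of binomial
coefficients in the coordinates. The cochains in $\bB_d(A)\otimes\k$ are
the normalised $\k$-valued ones which annihilate the $(d+1)$st power of
the augmentation ideal of $\Z[(A^*)^r]$. Since
$\bB_d\cdot\bB_{d'}\subset\bB_{d+d'}$, the union $\bB=\bigcup_d\bB_d$ is
a differential graded ring.
\end{construction}

\begin{lemma}\label{poly}
If $d\ge\rk A$, then $\bB_d(A)\otimes\k\to\bC(A;\k)$ is a
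quasi-isomorphism. If $p^j>d$, then $\bB_d(A)\otimes\F_p$ depends only
on the group $A^*/p^j$, and does so functorially.
\end{lemma}
\begin{proof}
The quotient $\bB_d/\bB_{d-1}$ is dual to the weight $d$ part of the bar
complex of $\Sym(A^*)$. Its cohomology is therefore $\Lambda^dA$, in
degree~$d$. By induction, $H^*(\bB_d(A)\otimes\k)$ has a basis of cup
products of at most $d$ distinct coordinate functions. For $d\ge\rk A$
these products form a basis of $H^*(\bC(A;\k))$. The second claim
follows from the identity $(g-1)^{p^j}=g^{p^j}-1$ in a group algebra
over~$\F_p$.
\end{proof}

\begin{theorem}\label{model}
For every closed subgroup $H\subset T^m$ there is a ring isomorphism
\[
  H^*(\zs/H;\k)\cong H^*(\sS;\bB\otimes\k).
\]
The groups are computed by the complex $C^*(\sS;\bB_n)\otimes\k$ of
finite rank, and the product by $\bB_n\otimes\bB_n\to\bB_{2n}$.
\end{theorem}
\begin{proof}
The inclusions $\bigcup_{\tau<\sigma}B_\tau\subset B_\sigma$ are
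equivariant cofibrations. The projections $B_\sigma\to T^m/T^\sigma$ are
equivariant homotopy equivalences, natural in~$\sigma$. Dividing by $H$
we get, as in~\cite{li-so},
\[
  \zs/H\simeq\hocolim_{\sS}T^m/(HT^\sigma).
\]
The nerve of $A^*$ is naturally weakly equivalent to the torus
$A^*\otimes\R/\Z$ (see~\cite[\S3.3]{fr21}). So our homotopy colimit is
that of the nerves of the groups~$M_\sigma^*$. By the Eilenberg--Zilber
theorem its cohomology ring is $H^*(\sS;\bC(-;\k))$. Now apply
Lemma~\ref{poly}.
\end{proof}

\begin{theorem}\label{positive}
Let $H\subset T^m$ be a closed subgroup of codimension~$n$.
\begin{itemize}
\item[(a)] If all primes $p\le n/2$ are invertible in $\k$,
then~\eqref{formula} holds as an isomorphism of graded $\k$-modules.
\item[(b)] If all primes $p\le n/2+1$ are invertible in $\k$, then it
holds as an isomorphism of graded $\k$-algebras.
\end{itemize}
\end{theorem}
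\begin{proof}
Let $\Z'\subset\Q$ be obtained by inverting the primes in question. We
work in the derived category of functors from $\sP$ to $\Z'$-modules,
and omit $\otimes\Z'$ from the notation. We construct an isomorphism
$\bigoplus_q\Lambda^q[-q]\to\bB$, multiplicative in case~(b). Both sides
have flat values, so it may be tensored with~$\k$, and the theorem then
follows from Lemma~\ref{torlem} and Theorem~\ref{model}. Write
$\bB=\Z'\oplus\widetilde\bB$, where $\widetilde\bB$ is the part of
positive degree. We need two observations.

First, let $F$ be a functor with free values which vanishes on summands
of rank less than~$r$. Its bar resolution is indexed by chains
$A_0\subsetneq\cdots\subsetneq A_j$ with $F(A_0)\ne0$. Hence
\begin{equation}\label{pd}
  \Ext^j(F,-)=0\quad\text{for }j>n-r.
\end{equation}

Second, multiplication of lattices by $\ell\ge1$ gives commuting ring
endomorphisms $\psi^\ell$ of~$\bB$, acting on $H^q(\bB)=\Lambda^q$
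as~$\ell^q$. Say that $x$ has \emph{weight} $d$ if
$\psi^\ell x=\ell^dx$ for all~$\ell$. Suppose that all primes up to
$J+1$ are invertible, and let $1\le j\le\min(J,d)$. The numbers
$\ell^d-\ell^{d-j}$ generate the unit ideal of $\Z'$, as one sees by
taking a primitive root modulo each remaining prime. Write
$1=\sum c_\ell(\ell^d-\ell^{d-j})$. The operator
$\sum c_\ell(\psi^\ell-\ell^{d-j})$ is $1$ in weight $d$ and $0$ in
weight $d-j$. Multiplying such operators we obtain the following.
\begin{itemize}
\item[$(*)$] If a module has a finite invariant filtration with
quotients of weights $d-j$, $1\le j\le J$, then it is annihilated by a
polynomial $\theta$ in the $\psi^\ell$ which acts as $1$ in weight~$d$.
\end{itemize}

(a) Let $1\le q\le n$. The obstruction to a morphism
$s_q\colon\Lambda^q[-q]\to\widetilde\bB$ inducing the identity on $H^q$
is the connecting morphism
$e_q\in\Hom(\Lambda^q,(\tau_{<q}\widetilde\bB)[q+1])$. By naturality it
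has weight~$q$. The group containing it is filtered by subquotients of
$\Ext^{j+1}(\Lambda^q,\Lambda^{q-j})$, which have weight $q-j$.
By~\eqref{pd} only
\[
  1\le j\le\min(q-1,n-q-1)\le n/2-1
\]
occur. So $e_q=\theta e_q=0$. The morphisms $s_q$, together with the
unit~$s_0$, give the required isomorphism.

(b) Let $F$ be as in~\eqref{pd}. The morphisms $F[-d]\to\widetilde\bB$
which vanish on $H^d$ form a group filtered by subquotients of
$\Ext^j(F,\Lambda^{d-j})$, where $1\le j\le\min(d-1,n-r)$. Thus $(*)$
applies to this group whenever
\begin{equation}\label{range}
  \min(d-1,n-r)\le n/2.
\end{equation}
This holds for $F=\Lambda^q$ and $d=r=q$. The morphisms
$(\psi^\ell-\ell^q)s_q$ vanish on $H^q$, so after replacing $s_q$ by
$\theta s_q$ we may assume that $s_q$ has weight~$q$. Put $s_q=0$ for
$q>n$.

Now take $F=\Lambda^a\otimes\Lambda^b$ with $a,b\ge1$, so that $d=a+b$
and $r=\max(a,b)$. The morphisms $s_a\cdot s_b$ and
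$s_{a+b}\circ\wedge$ have weight $d$ and agree on~$H^d$. They are
therefore equal whenever~\eqref{range} holds, in particular for $b=1$
and for $b\ge n/2$. For the other values of $b$, the number $b!$ is
invertible and $(\Lambda^1)^{\otimes b}\to\Lambda^b$ is a split
surjection. The equality then follows from the case $b=1$ by
associativity.
\end{proof}

\section{Posets of direct summands}
We fix a prime $p$, put $R=\Z_{(p)}$, and denote reduction modulo $p$ by
a bar. A complex is \emph{$c$-connective} if its homology vanishes in
homological degrees less than~$c$.

Let $E$ be a free $R$-module of finite rank, $U\subset E$ a direct
summand, and $0\le r\le\rk E/U$. We consider the poset
\[
  \sX=\sX_r(E,U)=\{\text{direct summands }W\subset E\colon
  \rk W\le r,\ \overline W\cap\overline U=0\}.
\]
It has least element~$0$. For $W\in\sX$ the poset $\sX_{\ge W}$ is
identified with $\sX_{r-\rk W}(E/W,U)$.

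For a covariant functor $F$ and a contravariant functor $G$ on such a
poset, let $B(G,F)$ be the bar complex
$\bigoplus_{W_0<\cdots<W_a}G(W_a)\otimes F(W_0)$, and put
$\hocolim F=B(R,F)$. In our applications one of $F,G$ has flat values.
Filtering by the rank of $W_a$, we get a finite filtration of $B(G,F)$
whose quotients are sums of the complexes
\begin{equation}\label{fil1}
  G(W)\otimes\cone\bigl(\hocolim_{W'<W}F(W')\to F(W)\bigr).
\end{equation}
Filtering $\hocolim_\sX F$ by the rank of $W_0$, we get instead
\begin{equation}\label{fil2}
  F(W)\otimes\widetilde C_*(\sX_{>W})[1].
\end{equation}

The next lemma is proved by the usual comparison with unimodular
sequences; compare~\cite{vdka}.

\begin{lemma}\label{frames}
Let $E'\subsetneq E$ be a submodule and
$\sY=\{W\in\sX\colon W\not\subset E'\}$. Then
$\widetilde H_a(\sY;R)=0$ for $a\le r-2$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\Delta$ be
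the simplicial complex of subsets of $E\setminus E'$ with at most $r$
elements whose images in $\overline E/\overline U$ are linearly
independent. Let $\Delta_W$ be the subcomplex of subsets of~$W$.

A module is generated by the complement of any proper submodule. So
$\Delta$ and $\Delta_W$, for $W\in\sY$, are independence complexes of
matroids of ranks $r$ and $\rk W$. The independence complex of a finite
matroid of rank $k$ is $(k-2)$-connected~\cite{bjor}, and the infinite
case follows by taking unions.

The span of a simplex of $\Delta$ is the least $W\in\sY$ containing it.
Hence $\hocolim_\sY C_*(\Delta_W)\simeq C_*(\Delta)$. The cone of
$C_*(\Delta_W)\to R$ is $(\rk W)$-connective. We have
$\sY_{>W}=\sX_{>W}$, and $\widetilde C_*(\sX_{>W})[1]$ is
$(r-\rk W)$-connective by the inductive hypothesis with $E'=0$.
By~\eqref{fil2}, applied to $\sY$, the cone of
$C_*(\Delta)\to C_*(\sY)$ is $r$-connective. The claim follows.
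\end{proof}

\begin{lemma}\label{valu}
For every surjection $\lambda\colon E\to R$, the complex
$\hocolim_\sX R/\lambda(W)$ is $r$-connective.
\end{lemma}
\begin{proof}
For $j\ge0$ let $\sY_j$ be the poset of Lemma~\ref{frames} with
$E'=\lambda^{-1}(p^{j+1}R)$. Let $R_j$ be the functor equal to
$R\varepsilon_j$ on $\sX\setminus\sY_j$ and to zero on~$\sY_j$. Since
$\sX$ is contractible, $\hocolim R_j=C_*(\sX,\sY_j)$ is $r$-connective.
It remains to use the exact sequence of functors
\[
  0\to\bigoplus_{j\ge0}R_j\to\bigoplus_{j\ge0}R_j\to R/\lambda(W)\to0,
\]
whose maps are $\varepsilon_j\mapsto p\varepsilon_j-\varepsilon_{j+1}$
and $\varepsilon_j\mapsto p^j$.
\end{proof}

\begin{proposition}\label{conn}
For $q\ge0$ the cone of $\hocolim_\sX\Lambda^qW\to\Lambda^qE$ is
$(r-q+1)$-connective.
\end{proposition}
\begin{proof}
As $\sX$ is contractible, the cone is
$\hocolim_\sX\Lambda^qE/\Lambda^qW$. It is acyclic if $q=0$. It is also
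acyclic if $\rk E=r$, because then $E$ is the greatest element of~$\sX$.
We argue by induction on $\rk E$, for all $U,r,q$ at once, and assume
$q\ge1$ and $\rk E>r$.

Choose a surjection $\lambda\colon E\to R$, with $\lambda(U)=R$ if
$U\ne0$. Put $E_1=\ker\lambda$ and $U_1=U\cap E_1$. Then
$\rk E_1/U_1\ge r$, and
$\sX_1=\sX_r(E_1,U_1)$ consists of those $W\in\sX$ which lie in~$E_1$.
Write $W_1=W\cap E_1\in\sX_1$. For $W'\in\sX_1$ the conditions
$W'\subset W$ and $W'\subset W_1$ are equivalent. Hence, for a functor
$F$ on $\sX_1$ with free values and a functor $\Phi$ on~$\sX$,
\begin{equation}\label{push}
  \hocolim_\sX F(W_1)\otimes\Phi(W)\simeq B(G,F),\qquad
  G(W')=\hocolim_{W\supset W'}\Phi(W).
\end{equation}
Indeed, this is clear for representable $F$, and follows in general from
the bar resolution. For $\Phi=R$ it says that
$\hocolim_\sX F(W_1)\simeq\hocolim_{\sX_1}F$.

Contraction with $\lambda$ gives natural exact sequences
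\[
  0\to\Lambda^qW_1\to\Lambda^qW\to
  \Lambda^{q-1}W_1\otimes\lambda(W)\to0,
\]
and likewise for~$E$. So $\Lambda^qE/\Lambda^qW$ has a natural
filtration with quotients
\[
  \Lambda^qE_1/\Lambda^qW_1,\qquad
  \Lambda^{q-1}W_1\otimes R/\lambda(W),\qquad
  \Lambda^{q-1}E_1/\Lambda^{q-1}W_1.
\]
The first and the third have $(r-q+1)$-connective homotopy colimits, by
\eqref{push} and induction.

For the second, apply~\eqref{push} with $F=\Lambda^{q-1}$ and
$\Phi(W)=R/\lambda(W)$. By Lemma~\ref{valu} for $E/W'$, the complex
$G(W')$ is $(r-\rk W')$-connective. The cone of
\[
  \hocolim_{W''\subsetneq W'}\Lambda^{q-1}W''\to\Lambda^{q-1}W'
\]
is $(\rk W'-q+1)$-connective. This is clear for $W'=0$, and otherwise it
is the inductive hypothesis for $\sX_{\rk W'-1}(W',0)$.
By~\eqref{fil1}, $B(G,F)$ is $(r-q+1)$-connective.
\end{proof}

We return to the poset $\sP$ of summands of a lattice $M$ of rank $n$,
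which we identify with the poset of summands of $M_R=M\otimes R$. From
now on $\bC=\bC(-;\F_p)=\F_p\oplus\widetilde\bC$, where $\widetilde\bC$
is the part of positive degree, and $\Lambda^p$ has coefficients in~$R$.
Put
\[
  Q=(\tau_{<p}\widetilde\bC)[p+1].
\]
Its homology lies in homological degrees $2,\ldots,p$. Let
\[
  e\colon\Lambda^p\to\Lambda^p\otimes\F_p=H^p(\widetilde\bC)\to Q
\]
be reduction modulo $p$ followed by the connecting morphism of the
truncation triangle.

\begin{proposition}\label{obstr}
If $n\ge2p$, then $e\ne0$ in the derived category of functors from $\sP$
to $R$-modules.
\end{proposition}
\begin{proof}
Let $\sF$ be the category of all functors from finitely generated free
$R$-modules to $R$-modules. For such a module $U$, define $\bC(U)$ using
the group $\Hom_R(U,R)$. The restriction $\bC(A\otimes R)\to\bC(A)$ is a
natural quasi-isomorphism. So $e$ is the restriction to $\sP$ of a
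morphism $e_\sF$, defined in the same way in the derived category
of~$\sF$.

We claim that $e_\sF\ne0$. The unnormalised $j$-cochains form the
functor $I^j(U)=\operatorname{Map}(\Hom_R(U,R^j),\F_p)$. By the Yoneda
lemma,
\[
  \Ext^i_\sF(\Lambda^p,I^j)=\Ext^i_R(\Lambda^p(R^j),\F_p),
\]
which is zero for $i>0$. So every morphism $\Lambda^p\to\bC[p]$ in the
derived category is represented by a natural map $\Lambda^p\to I^p$.
These maps form a one-dimensional space, spanned by
\[
  \alpha_1\wedge\cdots\wedge\alpha_p\longmapsto
  \sum_{\pi}\operatorname{sgn}(\pi)\,
  \alpha_{\pi(1)}\cup\cdots\cup\alpha_{\pi(p)}.
\]
The class of the right hand side is $p!\,\alpha_1\cdots\alpha_p=0$. Thus
the reduction $\Lambda^p\to H^p(\bC)$ does not lift to $\bC[p]$, which
proves the claim.

Restriction from $\sF$ to $\sP$ has a derived left adjoint, the homotopy
left Kan extension. Its value on $\Lambda^p$ is
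\[
  K(U)=\hocolim_{(A,\varphi)}\Lambda^pA,
\]
taken over the poset of summands $A\subset M_R$ equipped with a map
$\varphi\colon A\to U$. Passing to graphs identifies this poset with
$\sX_n(M_R\oplus U,U)$. The counit of the adjunction factors as
\[
  K(U)\xrightarrow{\ f\ }\Lambda^p(M_R\oplus U)
  \xrightarrow{\ g\ }\Lambda^pU.
\]
Here $g$ is a naturally split surjection, so $e_\sF\circ g\ne0$. By
Proposition~\ref{conn} the cone of $f$ is $(n-p+1)$-connective, and
$n-p+1>p$. It therefore has no nonzero morphism to~$Q$. Hence
$e_\sF\circ g\circ f\ne0$, and this morphism is adjoint to~$e$.
\end{proof}

\section{Failure of the $\Tor$ formula}
We now realise the class $e$ as a differential.

\begin{theorem}\label{negative}
Let $p$ be a prime and $n\ge2p$. There is a simplicial polytope, with
$m$ vertices and boundary complex $\sK$, and a subtorus $H\subset T^m$
of codimension $n$ such that
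\[
  \dim H^*(\zk/H;\F_p)<\dim\Tor(\sK,H;\F_p).
\]
\end{theorem}
\begin{proof}
Let $M=\Z^n$ and $N=M^*$. By Lemma~\ref{torlem} and Theorem~\ref{model},
the difference of the two dimensions is $\df(\sK;\bC)$. We construct a
labelled poset with positive defect and then bring it into the required
form. In Steps 1--3, the complexes $Y$ and $Z$ are regarded as posets of
nonempty simplices under reverse inclusion.

\emph{Step 1: a finite complex.} Put $a=2p$. For $A\in\sP$ let $Y_A$ be
the realisation of the simplicial abelian group corresponding to the
complex $\Lambda^p_\Z A[a]$. It is an Eilenberg--Mac\,Lane space.
Triangulate $Y_M$ so that all simplicial subsets become
subcomplexes~\cite[Ch.~4]{fr-pi}. Since $Y_A\cap Y_{A'}=Y_{A\cap A'}$,
each simplex $y$ has a least label $A(y)$ with $y\subset Y_{A(y)}$. The
simplices with label contained in $A$ form exactly~$Y_A$.

The fundamental classes give a morphism
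$w\colon\widetilde C_*(Y_\bullet;R)\to\Lambda^p[a]$. It is an
isomorphism on $H_a$, and $H_i(Y_A;R)=0$ for $a<i<a+2p-2$ by Cartan's
computation~\cite{cart}. So the cone of $w$ is $(a+2p-1)$-connective. As
$2p-1>p$, this cone has no nonzero morphism to~$Q[a]$.
Proposition~\ref{obstr} and~\eqref{test} now give a class
$w\in H^a(Y_M;\Lambda^p)$ with $e(w)\ne0$ in $H^a(Y_M;Q)$.

The complex $Y_M$ is an increasing union of a sequence of finite
subcomplexes. Their cohomology groups with coefficients in $Q$ are
finite, so the $\lim^1$ term in the Milnor sequence vanishes. Hence
$e(w)$ is nonzero on some finite subcomplex~$Y$. In particular, the
connecting homomorphism
\[
  H^a(Y;\Lambda^p\otimes\F_p)\to H^{a+p+1}(Y;\tau_{<p}\widetilde\bC)
\]
is nonzero. Counting dimensions in the long exact sequences of the
truncations, we get $\df(Y;\bC)=\df(Y;\widetilde\bC)>0$.

\emph{Step 2: a contractible complex.} Let $Z$ be the cone over $Y$ with
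apex~$o$. Label $o$ and the simplices of $Y$ by $0$, and label $y*o$ by
$A(y)$. Then $Z_A$ is the union of $Y$ and the cone over $Y\cap Y_A$.
Its reduced chain complex is equivalent to the cone of
$C_*(Y\cap Y_A)\to C_*(Y)$. The constant functor is represented by
$0\in\sP$. So~\eqref{test} gives $H^{j+1}(Z;D)\cong H^j(Y;D)$ whenever
$D(0)=0$. This applies to $\widetilde\bC$ and to its cohomology
functors. Therefore $\df(Z;\bC)>0$.

\emph{Step 3: labels given by coordinates.} For each simplex $z$ of $Z$
choose a nonempty finite set $\Xi_z\subset N$ whose common kernel is the
label of~$z$. Take $\Xi_o$ to be a basis of~$N$. Let $\sK_0$ be the
simplicial complex whose vertices are the pairs $v=(z,\xi)$ with
$\xi\in\Xi_z$, and whose simplices are the sets of pairs with first
components forming a chain. Put $x_v=\xi$, and label
$\sigma\in\sK_0$ by
\begin{equation}\label{label}
  M_\sigma=\bigcap_{v\in\sigma}\ker x_v,\qquad M_\varnothing=M.
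\end{equation}

For a nonempty chain $c$ of simplices of $Z$, let $\sigma_c$ be the set
of all vertices lying over~$c$. Its label is that of the smallest
simplex $\min c$. The $\sigma_c$ form a subposet $P\subset\sK_0$, and we
have label-preserving maps
\[
  \sK_0\hookleftarrow P\to Z,\qquad\sigma_c\mapsto\min c.
\]
Both induce homotopy equivalences over each $A\in\sP$. For the first
map, if $A\ne M$, then every $\sigma\in(\sK_0)_A$ is nonempty and lies
in a least $\sigma_c$, which gives a deformation retraction. If $A=M$,
then $\sK_0$ and $P$ are both contractible, since $Z$ is. For the
second map, $P_A$ consists of the chains meeting~$Z_A$. It retracts by
$c\mapsto c\cap Z_A$ onto the barycentric subdivision of $Z_A$, where
$\min$ is the standard equivalence. Thus $\df(\sK_0;\bC)>0$.

\emph{Step 4: a polytope.} We use a device of Bosio and
Meersseman~\cite{bo-me}. Take the boundary of a simplex whose vertices
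are those of $\sK_0$ and one more. Perform stellar subdivisions at all
minimal non-faces of~$\sK_0$. The result $\sK$ bounds a simplicial
polytope and contains $\sK_0$ as a full subcomplex. Put $x_v=0$ for the
additional vertices, and label $\sK$ by~\eqref{label}. The inclusion
$\sK_0\to\sK$ and the retraction which deletes the additional vertices
both preserve labels. So the spectral sequence of $\sK_0$ is a retract
of that of~$\sK$, and $\df(\sK;\bC)>0$.

The $x_v$ include a basis of $N$, so they embed $M$ as a direct summand
of~$\Z^m$. Its annihilator $H\subset T^m$ is a subtorus of
codimension~$n$, and the labelling defined by $H$ is~\eqref{label}.
\end{proof}

\begin{corollary}\label{iff}
Let $\k$ be a principal ideal domain and $n\ge0$. The following
conditions are equivalent:
\begin{itemize}
\item[(a)] the graded $\k$-modules in~\eqref{formula} are isomorphic for
all simplicial posets $\sS$ and all closed subgroups $H$ of
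codimension~$n$;
\item[(b)] all primes $p\le n/2$ are invertible in~$\k$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem~\ref{positive}, (b) implies~(a). Suppose that a prime
$p\le n/2$ lies in a maximal ideal $\mathfrak m$ of~$\k$. Both sides
of~\eqref{formula} are computed by free complexes of finite rank defined
over~$\Z$. By the universal coefficient theorem, an isomorphism over
$\k$ would give equal dimensions over $\k/\mathfrak m$, and so
over~$\F_p$. This contradicts Theorem~\ref{negative}.
\end{proof}

\begin{remark}
In particular, the additive formula holds over $\Z$ for all quotients
precisely when $n\le3$. Theorem~\ref{positive}\,(b) is also exact,
except possibly when $\lfloor n/2\rfloor+1$ is prime. For $n=2$ the
extra prime is needed, by Franz's example $\R P^3=S^3/\{\pm1\}$ with
$\k=\F_2$~\cite[Ex.~1.1]{fr21}.
\end{remark}

\section{Almost free actions and toric varieties}
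Let $\Sigma$ be a complete rational fan in a lattice~$N'$. Label each
cone $\rho$ by its annihilator in the dual lattice. The toric variety
$X_\Sigma$ is the homotopy colimit of the corresponding
tori~\cite{w-z-z,fr10}. So the proof of Theorem~\ref{model} gives
$H^*(X_\Sigma;\k)\cong H^*(\Sigma;\bB\otimes\k)$. The groups
\[
  E_2^{a,q}(\Sigma;\k)=H^a(\Sigma;\Lambda^q\otimes\k)
\]
form the second page of the cohomology spectral sequence of the
filtration by orbit dimension; see~\cite[\S5]{b-f-m-h}
and~\cite[\S4]{solo}. If $\Sigma$ is simplicial, then $X_\Sigma$ is the
quotient of a moment-angle complex by an almost free action.

\begin{theorem}\label{toric}
\leavevmode
\begin{itemize}
\item[(a)] If $X_\Sigma$ is complete of dimension $n$ and all primes
$p\le n/2$ are invertible in~$\k$, then
$H^j(X_\Sigma;\k)\cong\bigoplus_{a+q=j}E_2^{a,q}(\Sigma;\k)$ for
all~$j$.
\item[(b)] For every prime $p$ there is a projective simplicial toric
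variety $X_\Sigma$ whose orbit spectral sequence over $\F_p$ does not
degenerate at~$E_2$. For this variety the isomorphism in~{\rm(a)} fails
over~$\Z$.
\end{itemize}
\end{theorem}
\begin{proof}
The splitting of $\bB$ in the proof of Theorem~\ref{positive} applies to
any labelled poset. This gives~(a). For~(b) it is enough to find
$\Sigma$ with $\df(\Sigma;\bC)>0$; the integral statement then follows
as in Corollary~\ref{iff}.

Take $\sK$ and $x_v\in N$ from the proof of Theorem~\ref{negative}, with
$n=2p$. Realise $\sK$ as the boundary of a polytope with vertices
$y_v\in\Z^d$. Choose also a simplex with vertices
$(t_i,z_i)\in\Z\oplus N$, $0\le i\le n+1$, such that all $t_i\ne0$. We
require both polytopes to contain the origin in their interiors. For
$s\ge0$ consider the vectors
\[
  a_i=(t_i,p^sz_i,0),\qquad b_v=(0,x_v,p^sy_v)
\]
in $N'=\Z\oplus N\oplus\Z^d$. For $\sigma\in\sK$ and
$\tau\subsetneq\{0,\ldots,n+1\}$, let $\rho=(\sigma,\tau)$ be the cone
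spanned by the $b_v$, $v\in\sigma$, and the $a_i$, $i\in\tau$.
Projection to $\Z^d$ shows that these cones form a complete simplicial
fan~$\Sigma$. It is projective, because the piecewise linear function
equal to $1$ on the $a_i$ and to a large constant on the $b_v$ is
strictly convex. As a poset, $\Sigma=\sK\times\partial\Delta^{n+1}$.
The fan for a given $s$ is the image of the fan for $s=0$ under
$\operatorname{diag}(1,p^s,p^{2s})$.

Let $V_\rho$ be the rational span of $\rho$ for $s=0$. Filter $N'$ by
$N\oplus\Z^d$ and~$\Z^d$. The lattice points of the graded pieces of
$V_\rho$ form direct summands
\[
  N^1_\rho\subset\Z,\qquad N^2_\rho\subset N,\qquad
  N^3_\rho\subset\Z^d.
\]
Choose a basis of $V_\rho$ consisting of vectors of the forms $(t,x,y)$,
$(0,x,y)$ and $(0,0,y)$, whose leading components are bases of these
three summands. For general $s$ the span of $\rho$ then has a basis of
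vectors
\[
  (t,p^sx,p^{2s}y),\qquad(0,x,p^sy),\qquad(0,0,y).
\]
Fix $j$ with $p^j>\rk N'$. For large $s$ these vectors lie in
$N'\otimes R$ and are congruent modulo $p^j$ to a basis of
$N^1_\rho\oplus N^2_\rho\oplus N^3_\rho$. Being independent modulo $p$,
they form a basis of $N'_\rho\otimes R$, where $N'_\rho$ is the set of
lattice points in the span of~$\rho$. So for large $s$ and all $\rho$,
the summands $N'_\rho$ and $N^1_\rho\oplus N^2_\rho\oplus N^3_\rho$ have
the same image in $N'/p^j$.

Let $A^i_\rho$ be the annihilator of~$N^i_\rho$. By Lemma~\ref{poly} and
the K\"unneth theorem, the diagram $\bC$ on $\Sigma$ is quasi-isomorphic
to
\[
  \bC(A^1_\rho)\otimes\bC(A^2_\rho)\otimes\bC(A^3_\rho).
\]
This has the direct summand
$D(\rho)=\widetilde\bC(A^1_\rho)\otimes\bC(A^2_\rho)$. If
$\tau\ne\varnothing$, then $A^1_\rho=0$ because all $t_i\ne0$. If
$\tau=\varnothing$, then $A^1_\rho=\Z$ and $A^2_\rho=M_\sigma$.

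Thus $D$ is quasi-isomorphic to the external tensor product of the
diagram $\bC(M_\sigma)[-1]$ on $\sK$ and the diagram on
$\partial\Delta^{n+1}$ equal to $\F_p$ at $\varnothing$ and to zero
elsewhere. The cohomology of the latter is $H^*(D^{n+1},S^n;\F_p)$,
which is one-dimensional. Therefore
\[
  \df(\Sigma;\bC)\ge\df(\Sigma;D)=\df(\sK;\bC)>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{b-f-m-h} F.~Bihan, M.~Franz, C.~McCrory and J.~van Hamel.
\emph{Is every toric variety an M-variety?} Manuscripta Math.
\textbf{120} (2006); arXiv:math/0510228.

\bibitem{bjor} A.~Bj\"orner. \emph{The homology and shellability of
matroids and geometric lattices}. In: Matroid Applications, Cambridge
Univ. Press, 1992.

\bibitem{bo-me} F.~Bosio and L.~Meersseman. \emph{Real quadrics in
$\mathbb C^n$, complex manifolds and convex polytopes}. Acta Math.
\textbf{197} (2006).

\bibitem{bu-pa} V.~Buchstaber and T.~Panov. \emph{Toric Topology}. Amer.
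Math. Soc., 2015.

\bibitem{cart} H.~Cartan. \emph{Alg\`ebres d'Eilenberg--Mac\,Lane et
homotopie}. S\'eminaire Henri Cartan \textbf{7} (1954/55).

\bibitem{dupo} J.~Dupont. \emph{Scissors Congruences, Group Homology and
Characteristic Classes}. World Scientific, 2001.

\bibitem{fr06} M.~Franz. \emph{On the integral cohomology of smooth
toric varieties}. arXiv:math/0308253.

\bibitem{fr10} M.~Franz. \emph{Describing toric varieties and their
equivariant cohomology}. Colloq. Math. \textbf{121} (2010).

\bibitem{fr21} M.~Franz. \emph{The cohomology rings of smooth toric
varieties and quotients of moment-angle complexes}. Geom. Topol.
\textbf{25} (2021); arXiv:1907.04791.

\bibitem{fr-pi} R.~Fritsch and R.~Piccinini. \emph{Cellular Structures
in Topology}. Cambridge Univ. Press, 1990.

\bibitem{go-za} A.~Gorinov and A.~Zakharov. \emph{Binomial rings, and
integral homology of complements of compact toric arrangements}.
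arXiv:2601.07902.

\bibitem{vdka} W.~van der Kallen. \emph{Homology stability for linear
groups}. Invent. Math. \textbf{60} (1980).

\bibitem{la-lu} M.~Langer and W.~L\"uck. \emph{On the group cohomology
of the semi-direct product $\Z^n\rtimes_\rho\Z/m$ and a conjecture of
Adem--Ge--Pan--Petrosyan}. J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{li-so} I.~Limonchenko and G.~Solomadin. \emph{On the homotopy
decomposition for the quotient of a moment-angle complex and its
applications}. arXiv:2202.13899.

\bibitem{lu-pa} Z.~L\"u and T.~Panov. \emph{Moment-angle complexes from
simplicial posets}. arXiv:0912.2219.

\bibitem{lusz} G.~Lusztig. \emph{The Discrete Series of $GL_n$ over a
Finite Field}. Ann. of Math. Studies \textbf{81}, 1974.

\bibitem{petr} A.~Petrov. \emph{Non-decomposability of the de Rham
complex and non-semisimplicity of the Sen operator}. arXiv:2302.11389.

\bibitem{solo} G.~Solomadin. \emph{Rational cohomology of toric
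diagrams}. arXiv:2401.14146.

\bibitem{so-to} G.~Solomadin and A.~Touz\'e. \emph{On formality of
diagrams of Eilenberg--MacLane spaces}. arXiv:2604.22435.

\bibitem{tota} B.~Totaro. \emph{Chow groups, Chow cohomology, and linear
varieties}. Forum Math. Sigma \textbf{2} (2014).

\bibitem{w-z-z} V.~Welker, G.~Ziegler and R.~\v Zivaljevi\'c.
\emph{Homotopy colimits -- comparison lemmas for combinatorial
applications}. J. Reine Angew. Math. \textbf{509} (1999).

\end{thebibliography}

\end{document}
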